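\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\medskip\noindent{\sl #1}\ }

\title[Blow-up for a chemotaxis-fluid model]{Finite-time blow-up for a three-dimensional chemotaxis-fluid model with logarithmic sensitivity and potential consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Keller--Segel--Navier--Stokes system with logarithmic sensitivity $\chi/c$ and potential consumption $n^sc$ in an arbitrary smooth bounded three-dimensional domain. For every $s>2$, and for all $\chi$ in an interval with an explicit upper endpoint, we construct positive strong solutions whose cell density becomes unbounded in finite time. Their initial data are dense in the energy space. The signal is only consumed, all diffusions are linear, and the fluid velocity stays bounded. The singularity is asymptotically self-similar, and the exponent $s=2$ is critical for this phenomenon: for $1\le s\le2$ no radial self-similar blow-up profile exists, whatever the other parameters.
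\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following question: can cells that only consume their attractant concentrate into a singularity in three space dimensions?

When the cells produce the signal, blow-up is well known, see for instance \cite{W13}. Consumption models describe aerobic bacteria swimming towards oxygen \cite{Tuval}, and they are expected to behave better, because a dense group of cells destroys the gradient that formed it. For constant sensitivity and the consumption term $nc$, this was recently confirmed by Shi, Wang and Yang. They obtained global classical solutions for the Stokes coupling in $\R^3$ \cite{SWY1}, and without fluid in bounded domains of any dimension \cite{SWY2}.

The potential consumption term $n^sc$ was introduced in \cite{CG}. Barbosa, Guill\'en-Gonz\'alez and Planas \cite{BGP} coupled it with the Navier--Stokes equations and, for constant sensitivity and all $s>1$, constructed global weak solutions through a time scheme. Their estimates improve as $s$ grows, which suggests that a stronger consumption is more regularizing.

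In the consumption model originally proposed by Keller and Segel \cite{KS}, the sensitivity is not constant: it follows the logarithmic Weber--Fechner law. With this sensitivity, the system of \cite{BGP} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n-\chi\nabla\cdot\Big(\frac nc\nabla c\Big),\\
&c_t+u\cdot\nabla c=D\Delta c-n^sc,\\
&u_t+u\cdot\nabla u+\nabla P=\Delta u+n\nabla\Phi,\qquad \nabla\cdot u=0,\\
&\partial_\nu n|_\Gamma=\partial_\nu c|_\Gamma=0,\quad u|_\Gamma=0,\qquad (n,c,u)(0)=(n^0,c^0,u^0).
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $n$, the signal concentration $c$, the velocity $u$ and the pressure $P$. The domain $\Omega\subset\R^3$ is bounded, with smooth boundary $\Gamma$ and outward normal $\nu$. The constants $\chi,D>0$ and the potential $\Phi\in W^{1,\infty}(\Omega)$ are given.

Much less is known for \eqref{sys}. For $s=1$ and no fluid, there are generalized solutions in the plane \cite{W16}, renormalized radial solutions in balls \cite{W18}, and classical solutions for small $\chi$ under a sufficiently strong logistic damping \cite{LL}. The survey \cite{LW} records that no blow-up result was available. The singularities that have been found in related consumption models rely on a missing diffusion \cite{RZ,JK,Na}, or on a weakened cell diffusion together with an elliptic signal equation and a supply of signal through the boundary \cite{WW,W26}. Self-similar singular solutions for the consumption $nc^\alpha$ are studied in \cite{Jin}.

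Our contributions are the following.
\begin{enumerate}
\item[(i)] For every $s>2$ and $D>0$ there is an open interval of values of $\chi$ for which \eqref{sys} has solutions blowing up in finite time. This holds in every domain, for every $\Phi$, and for a set of data which is dense in the energy space.
\item[(ii)] For $s\ge1$, radial self-similar blow-up profiles exist for some $\chi$ if and only if $s>2$.
\end{enumerate}
To the best of our knowledge, (i) is the first blow-up result for an attractive, fully parabolic consumption system with linear diffusions and no-flux conditions in three dimensions. It is new also in the absence of fluid. Together with (ii), it shows that a stronger consumption can be the cause of the singularity.

A heuristic explanation, not used in the proofs, is as follows. A shell of cells surrounds an almost empty ball where the signal is still intact, and moves inwards. The balance $D|\nabla\log c|^2\approx n^s$ gives a speed of order $n^{s/2}$. If the flux $|x|^2n^{1+s/2}$ is constant, then $n^s\sim|x|^{-4s/(s+2)}$. This exceeds the diffusive rate $|x|^{-2}$ exactly when $s>2$.

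Several of our tools come from other problems. Selecting a profile by its passage through a sonic point is the principle behind implosions in gas dynamics \cite{MRRS}. With a small viscosity this passage is a canard \cite{KrS}, which we obtain by a shooting argument of Wa\.zewski type. The profile is transferred to $\Omega$ by the Lyapunov--Perron method. The fluid enters as a lower order term, as it does in \cite{LZ} for signal production. Density of blow-up data was proved for the radial production model in \cite{W13}.

The plan is the following. Section \ref{s2} states the results, and Section \ref{s3} collects some auxiliary facts. Section \ref{s4} controls the profile equations from the origin up to the inner part of the shell. Section \ref{s5} continues a solution through the sonic point for $s>2$, and Section \ref{s6} excludes profiles for $s\in[1,2]$. Section \ref{s7} builds the solutions of \eqref{sys}.

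\section{Main theorem and self-similar profiles}\label{s2}

Let $\mathcal V$ be the space of divergence-free fields in $C_0^\infty(\Omega)^3$, and let $H$ be its closure in $L^2$. We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

\begin{definition}[Strong solution]
A triplet $(n,c,u)$ is a strong solution of \eqref{sys} in $[0,T)$ if
\begin{itemize}
\item $n,c\in C([0,T);C^1(\overline\Omega))$ are positive, and $u\in C([0,T);W^{1,m}(\Omega))$ for some $m>3$;
\item $n,c,u\in W^{2,1}_p$ on compact subintervals of $(0,T)$, for every $p<\infty$;
\item \eqref{sys} holds a.e.\ for some pressure $P$.
\end{itemize}
\end{definition}

By standard parabolic theory, strong solutions are determined by their data, and they are smooth for $t>0$ if $\Phi$ is smooth. For $s>2$ we set
\[
\chi_*=\frac{8D(s-2)}{(s+2)(3s+2)}.
\]

\begin{theorem}\label{main}
Let $s>2$ and $D>0$. There is $\chi_0\in(0,\chi_*)$ such that, for each $\chi\in(\chi_0,\chi_*)$, the following holds with some $\kappa>0$.

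Let $\Omega$ and $\Phi$ be as above, $x_0\in\Omega$, $\varepsilon>0$, and $(\bar n,\bar c,\bar u)\in L^s\times H^1\times H$ with $\bar n,\bar c\ge0$. Then there exist $T\in(0,\varepsilon)$ and a strong solution of \eqref{sys} in $[0,T)$ such that
\[
\|n^0-\bar n\|_{L^s}+\|c^0-\bar c\|_{H^1}+\|u^0-\bar u\|_{L^2}<\varepsilon,
\]
$u$ is bounded, and in $[0,T)\times\overline\Omega$
\begin{equation}\label{rates}
n(t,x)\asymp\big(|x-x_0|^2+T-t\big)^{-1/s},\qquad
c(t,x)\asymp\big(|x-x_0|^2+T-t\big)^{\kappa/\chi}.
\end{equation}
In particular, $\|n(t)\|_{L^\infty}\to\infty$ as $t\to T$.
\end{theorem}

\begin{remark}
Choosing $(\bar n,\bar c,\bar u)=0$ gives blow-up from arbitrarily small data in the energy space. If $\Phi=0$ and $\bar u=0$, the proof gives $u\equiv0$, so the model without fluid is included. If $\Phi$ is smooth, a small shift of the initial time makes the data smooth.
\end{remark}

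\subsection{Definition of the profiles}
Set $\lambda=D/\chi$ and $\Psi=(\ell,v)$, where $\ell=\log(\chi^{1/s}n)$ and $v=-\chi\log c$. The first two equations of \eqref{sys} read
\begin{equation}\label{log}
\Psi_t-\mathcal A\Psi=\mathcal N(\Psi)-u\cdot\nabla\Psi,
\end{equation}
where
\[
\mathcal A\Psi=(\Delta\ell+\Delta v,\ D\Delta v),\qquad
\mathcal N(\Psi)=\big(|\nabla\ell|^2+\nabla\ell\cdot\nabla v,\ e^{s\ell}-\lambda|\nabla v|^2\big).
\]
For $u=0$, $x\in\R^3$ and $\tau=-t>0$, we look for solutions of the form
\begin{equation}\label{ss}
\Psi_*=\Big(\log U(y)-\tfrac1s\log\tau,\ \ V(y)-\kappa\log\tau\Big),\qquad y=\frac{|x|}{\sqrt\tau},\quad V(y)=\int_0^yw.
\end{equation}
This leads to
\begin{equation}\label{ode}
\left\{\begin{aligned}
&y^{-2}\big(y^2(U'+Uw)\big)'=\tfrac1sU+\tfrac y2U',\\
&D\big(w'+\tfrac2yw\big)=\kappa+\tfrac y2w+\lambda w^2-U^s,\qquad U'(0)=w(0)=0.
\end{aligned}\right.
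\end{equation}

\begin{definition}[Profile]
A profile is a classical solution $(U,w,\kappa)$ of \eqref{ode} on $[0,\infty)$ such that $U>0$ and the functions $U$, $yU'/U$ and $yw$ are bounded.
\end{definition}

\begin{theorem}\label{prof}
Let $D>0$.
\begin{enumerate}
\item[a)] If $s>2$ and $\lambda_*=D/\chi_*$, there is $\eta_0>0$ such that a profile exists for every $\lambda\in(\lambda_*,\lambda_*+\eta_0)$.
\item[b)] If $1\le s\le2$, there is no profile for any $\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part b) excludes radial self-similar blow-up only. We do not prove global regularity for $s\le2$. We also make no claim about the stability of the singularity, or about $\chi\notin(\chi_0,\chi_*)$ when $s>2$.
\end{remark}

\section{Preliminary results}\label{s3}

We use the Poincar\'e--Miranda theorem in the following form.

\begin{lemma}\label{miranda}
Let $\Xi$ be a continuous map from a closed rectangle into $\R^2$. Suppose that, for $i=1,2$, the component $\Xi_i$ has opposite signs on the two sides where the $i$-th coordinate is extremal. Then $\Xi$ has a zero.
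\end{lemma}

\begin{lemma}\label{semi}
In $\R^3$, the operator $e^{t\mathcal A}$ is the convolution with $t^{-3/2}\mathcal K(x/\sqrt t)$ for a Schwartz matrix $\mathcal K$. In $\Omega$ with Neumann conditions,
\[
\|e^{t\mathcal A}f\|_{L^\infty}+t^{1/2}\|\nabla e^{t\mathcal A}f\|_{L^\infty}\le C\|f\|_{L^\infty},\qquad 0<t\le1.
\]
\end{lemma}

\begin{proof}
The semigroup is triangular. Its diagonal entries are $e^{t\Delta}$ and $e^{Dt\Delta}$, and the remaining entry is $\int_0^t\Delta e^{(t-t'+Dt')\Delta}\,dt'$. The first claim follows at once. The second follows from the $L^\infty$ bounds for $e^{t\Delta}$, $t^{1/2}\nabla e^{t\Delta}$ and $t\Delta e^{t\Delta}$, see \cite{Lun}.
\end{proof}

\begin{lemma}\label{ns}
Let $m>3$ and $u^0\in\mathcal V$. There is $C=C(\Omega,m,u^0)$ with the following property. Given $R>0$, if $T$ is small enough and $\|f\|_{L^\infty(0,T;L^m)}\le R$, the Navier--Stokes problem with datum $u^0$ and force $f$ has a unique solution $u[f]\in C([0,T];W^{1,m})$. For two such forces,
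\[
\|u[f]\|_{L^\infty}\le C,\qquad \|u[f]-u[\tilde f]\|_{L^\infty}\le CT^{1/2}\|f-\tilde f\|_{L^\infty(0,T;L^m)}.
\]
\end{lemma}

\begin{proof}
The Stokes semigroup, composed with the Leray projection, maps $L^m$ into $W^{1,m}$ with norm at most $Ct^{-1/2}$ for $t\le1$ \cite{Giga}. Moreover $W^{1,m}\subset L^\infty$, so that $\|u\cdot\nabla\tilde u\|_{L^m}\le C\|u\|_{W^{1,m}}\|\tilde u\|_{W^{1,m}}$. For small $T$, Duhamel's formula therefore defines a contraction on the unit ball of $C([0,T];W^{1,m})$ centred at the Stokes flow of $u^0$. Both estimates follow.
\end{proof}

We now rewrite \eqref{ode} on an interval starting at the origin where $U>0$. Put $\mu=\frac32-\frac1s$, $F(\omega)=\frac\omega2+\lambda\omega^2$, and
\begin{gather*}
\epsilon=y^{-2},\qquad \omega=\frac wy,\qquad q=y\omega',\qquad h=q+3\omega=w'+\frac2yw,\\
p=\epsilon U^s,\qquad g=\frac{yU'}U,\qquad G=\epsilon g,\qquad A=\frac{\mu}{y^3U(y)}\int_0^yz^2U(z)\,dz.
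\end{gather*}
We also use the variables $\xi=y^2/2$ and $\sigma=\log y$. A dot denotes $\partial_\xi=\epsilon\partial_\sigma$, and $\xi_j$ corresponds to a point $y_j$. Integrating the first equation of \eqref{ode} once and rewriting the second one, we get
\begin{equation}\label{I1}
G=\tfrac12-\omega-A,\qquad U^s=\kappa+y^2F(\omega)-Dh.
\end{equation}
The definitions and \eqref{I1} give
\begin{equation}\label{I2}
\dot A=-AG+\epsilon(\mu-3A),\qquad \dot p=(sG-2\epsilon)p,\qquad D\dot\omega=F(\omega)-p+\epsilon(\kappa-3D\omega).
\end{equation}
Differentiating \eqref{I1}, we find
\begin{equation}\label{I3}
\dot g=Ag-h+\tfrac1s-\epsilon g,\qquad D\dot h=F'(\omega)q+2F(\omega)-spg.
\end{equation}

\begin{lemma}\label{asym}
Every profile satisfies $\kappa>0$ and, as $y\to\infty$,
\[
g=-\tfrac2s+O(y^{-2}),\qquad yw=-2\kappa+O(y^{-2}).
\]
Consequently, with $d=(|x|^2+\tau)^{1/2}$, the function \eqref{ss} satisfies
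\begin{equation}\label{star}
\big|\Psi_*+(\tfrac2s,2\kappa)\log d\big|\le C,\qquad |\nabla\Psi_*|\le C/d .
\end{equation}
\end{lemma}

\begin{proof}
If $X$ is bounded and $\dot X=kX+O(\epsilon)$ with $k\ge k_0>0$, integration from infinity gives $X=O(\epsilon)$. For a profile, $\omega$, $p$ and $A-\frac12$ are $O(\epsilon)$, and $h$ is bounded by \eqref{I1}. In view of \eqref{I3}, the observation applies first to $X=h$ and then to $X=g+\frac2s$. Hence $U^s\asymp y^{-2}$ for large $y$, and \eqref{I1} gives the expansion of $yw$. Finally, with $W=y^2\exp(-(y^2/4+\lambda V)/D)$ one has $D(Ww)'=W(\kappa-U^s)$. Integrating over $(0,\infty)$ yields $\kappa>0$.
\end{proof}

\section{Estimates for the profile equations near the origin}\label{s4}

In this section and the next one, $s>2$ and $\lambda\in[\lambda_*,\lambda_*+1]$. We solve \eqref{ode} with $U(0)=\delta>0$ small. This problem is the Volterra system
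\[
U'=y\big(\tfrac12-\omega\big)U-\frac{\mu}{y^2}\int_0^yz^2U\,dz,\qquad
\omega=\frac1{Dy^3}\int_0^yz^2\big(\kappa+z^2F(\omega)-U^s\big)dz .
\]
It has a unique solution, which continues as long as $U>0$ and $\omega$ is bounded. The pair $(U/\delta,\omega)$ depends continuously on $(\delta,\kappa,\lambda)$, including at $\delta=0$. Set
\[
\omega_0=\min\Big\{\frac1{6s},\frac1{8\lambda_*+8}\Big\},\qquad I=[-\omega_0,1],\qquad L=\frac{8D}{\omega_0},\qquad p_0=\frac{\omega_0}4e^{-sL}.
\]
On $I$ one has $F'>0$ and $F(\omega)/\omega\ge\frac14$. We fix $Y=Y(s,D)\ge1$ large. In particular, we require $2\epsilon<s\omega_0$ and $\epsilon(1+3D)\le\omega_0/8$ for $y\ge Y$.

For $\delta=\kappa=0$ one has $\omega\equiv0$. Hence, if $\kappa_0\in(0,1]$ and $\delta$ are small and $|\kappa|\le\kappa_0$, then $|\omega|<\omega_0$ on $[0,Y]$ and $p(Y)<p_0$. We define three points:
\begin{itemize}
\item $y_e$ is the first point where $\omega\in\partial I$ or $U=0$;
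\item $y_0$ is the first point of $[Y,y_e]$ where $p=p_0$;
\item $y_1=e^{\sigma_1}y_0$, where $\sigma_1\in(0,1)$ is a constant.
\end{itemize}
A point which does not exist is set equal to $\infty$.

\begin{lemma}\label{inner}
There are $\sigma_1$ and $C$ such that, for every sufficiently small $\kappa_0$, the following holds for $|\kappa|\le\kappa_0$ and $0<\delta\le\delta_0(\kappa_0)$.
\begin{itemize}
\item[i)] $\min\{y_e,y_1\}$ is finite, and $U>0$ up to and including this point. If $y_e\le y_1$, then $\dot\omega(y_e)\ne0$.
\item[ii)] If $y_1\le y_e$, then $\dot p(y_0)>0$, $A(y_1)\le\frac14$ and $C^{-1}\le y_0^2/\log(1/\delta)\le C$.
\item[iii)] If $y_1\le y_e$ and $|g(y_1)|\le3$, then $|g|+|q|\le C$ and $\frac13\le\omega\le\frac23$ on $[e^{\sigma_1/2}y_0,y_1]$.
\item[iv)] If $\kappa=\pm\kappa_0$, then $y_e<y_1$, with $\omega(y_e)=1$ for $\kappa=\kappa_0$ and $\omega(y_e)=-\omega_0$ for $\kappa=-\kappa_0$.
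\end{itemize}
\end{lemma}

\begin{proof}
\step{Step 1. The almost empty ball.}
Before $y_e$ we have $G\le1$, hence $U\le\delta e^{y^2/2}$ and $y_0^2\ge\log(1/\delta)$ for small $\delta$.

Suppose that $|\omega|\le\omega_0$ on $[0,y]$. We have $A(0)=\mu/3$, and $A\le\mu/3$ as long as $U$ increases. In turn, $A\le\mu/3$ gives $G\ge\frac1{3s}-\omega_0\ge\omega_0$. By continuity this holds on all of $[0,y]$. Thus $U(z)\le U(y)e^{-\omega_0(y^2-z^2)/2}$ for $z\le y$, and
\begin{equation}\label{hole}
G\ge\omega_0,\qquad A\le\mu\epsilon/\omega_0 .
\end{equation}

\step{Step 2. An escape criterion.}
We claim that
\begin{equation}\label{escape}
\text{if $\omega\ge\omega_0$ and $p\le p_0$ at some $y\in[Y,y_e]$, then $\xi_e<\xi+L$.}
\end{equation}
Indeed, $\dot p\le sp$ keeps $p\le\omega_0/4$ on a $\xi$-interval of length $L$. There \eqref{I2} gives $D\dot\omega\ge\omega_0/8$, that is, $\dot\omega\ge1/L$.

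Assume that $\omega$ reaches $\omega_0$ for the first time at a point $y\le\min\{y_0,y_e\}$. At this point \eqref{hole} holds, and afterwards $\dot A\le2A+2\epsilon$ while $A\le1$. By \eqref{escape}, $A\le1$ up to $y_e$, provided that $Y$ was fixed large enough. So $G$ is bounded, $U(y_e)>0$, $\omega(y_e)=1$ and $\dot\omega(y_e)>0$. Also $y_e<y_1$ for small $\delta$, because $y_0$ is large.

Whenever $\omega$ reaches $-\omega_0$, we have $D\dot\omega\le-\omega_0/8$. Therefore i) holds, with $y_e<y_1$, unless $|\omega|<\omega_0$ on $[0,y_0]$. We assume the latter in Steps 3 and 4. Then \eqref{hole} shows that $y_0^2\le C\log(1/\delta)$ and $\dot p(y_0)>0$. We write $\epsilon_0=y_0^{-2}$.

\step{Step 3. The shell.}
Let $\xi_2\le\min\{\xi_1,\xi_e\}$ be maximal such that $A\le\frac14$ on $[\xi_0,\xi_2)$. On this interval $|G|\le1$ and $|\dot p|\le2sp$. Integrating the equation for $\omega$ bounds the integral of $p$ over unit intervals, hence $p\le C$.

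If $p=p_0$ at some $\xi\le\xi_2-L$, then \eqref{escape} forces $\omega<\omega_0$ there. So $G\ge\frac16$ and $\dot p>0$ at that point. It follows that
\[
p_0e^{-2sL}\le p\le C\quad\text{on }[\xi_0,\xi_2].
\]
In particular, $U(z)\le CU(y)$ for $y_0\le z\le y\le y_2$. The definition of $A$ and \eqref{hole} give $A\le C(\epsilon_0+\sigma_1)$, where $C$ does not depend on $\sigma_1$. We fix $\sigma_1$ so small that, for small $\delta$,
\[
A\le\tfrac18,\qquad k:=sp-AF'(\omega)-DAG\ge k_0>0 .
\]
Then $\xi_2=\min\{\xi_1,\xi_e\}$, and ii) is proved. By \eqref{I2},
\begin{equation}\label{om2}
D\ddot\omega=F'(\omega)\dot\omega-spG+O(\epsilon_0).
\end{equation}
If $\omega=1$ and $\dot\omega=0$ at $y_e\le y_1$, then $G\le-\frac12$ and $\ddot\omega>0$ there. This is impossible, since $\omega<1$ before $y_e$. The proof of i) is complete.

\step{Step 4. Bounds for $g$ and $q$.}
From \eqref{I1} and \eqref{I2} we have $\dot G=-\dot\omega+AG-\epsilon(\mu-3A)$. Differentiating and using \eqref{om2},
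\begin{equation}\label{G2}
D\ddot G-\big(F'(\omega)+DA\big)\dot G-kG=O(\epsilon_0)\quad\text{on }[\xi_0,\xi_1].
\end{equation}
Under the assumptions of iii), $|G(\xi_0)|\le1$ and $|G(\xi_1)|\le3\epsilon_0$. The maximum principle gives
\[
|G|\le C\epsilon_0+e^{-k_1(\xi-\xi_0)}
\]
for a small constant $k_1>0$. For $y\ge e^{\sigma_1/2}y_0$ one has $\xi-\xi_0\ge\sigma_1/(2\epsilon_0)$, so $G=O(\epsilon_0)$. In this range every unit interval contains a point where $\dot G=O(\epsilon_0)$, and \eqref{G2} extends this bound to the whole interval. Thus $\dot\omega=O(\epsilon_0)$ as well. Since $g=G/\epsilon$, $q=\dot\omega/\epsilon$ and $\omega=\frac12-A-G$, we obtain iii).

\step{Step 5. The values $\kappa=\pm\kappa_0$.}
For $\delta=0$ one has $D(y^3\omega)'=y^2(\kappa+y^2F(\omega))$. While $\omega\in I$, it has the sign of $\kappa$, and $y^3|\omega|$ grows at least like $e^{y^2/(8D)}$. So $\omega$ leaves $I$ at a finite point on the corresponding side, and it does so transversally by \eqref{I2}. Continuous dependence gives iv).
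\end{proof}

\section{Existence of profiles for $s>2$}\label{s5}

\subsection{The limit problem and its sonic point}
Eliminating $A$ and $p$ from \eqref{I3} by means of \eqref{I1}, we obtain
\begin{equation}\label{sf}
\left\{\begin{aligned}
\partial_\sigma\omega&=q,\\
\epsilon\,\partial_\sigma g&=(\tfrac12-\omega)g-q-3\omega+\tfrac1s-\epsilon(g+g^2),\\
D\epsilon\,\partial_\sigma q&=F'(\omega)q+(2-sg)F(\omega)+\epsilon\big[sg\big(D(q+3\omega)-\kappa\big)-3Dq\big].
\end{aligned}\right.
\end{equation}
Write $\lambda=\lambda_*+\eta$ and $F=F_*+\eta\omega^2$. We introduce the constants
\[
\alpha=\frac{s-2}{s+2}\in(0,1),\qquad a=\frac2{3s+2}<\frac14,\qquad b=\frac{s-2}{(s+2)^2},
\]
so that $\lambda_*=(2+\alpha)/(8b)$ and $\omega_0<b/2$. For $\omega\in I$ we define
\[
\gamma=\frac\omega{\omega+b}\in(-1,1),\qquad E=4-(2-\alpha)\gamma>2,\qquad
\bar q=-\omega E,\qquad \bar g=-\frac2s(1+\alpha\gamma).
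\]
Note that $|\bar g|\le2$. We have $F_*=\frac{\omega+b}{8b}\,\omega E$, $F_*'=\frac{\omega+b}{8b}(2-s\bar g)$ and $\omega(1-\gamma)=b\gamma$. These identities show that the right-hand sides of the last two equations of \eqref{sf} vanish for $(g,q)=(\bar g,\bar q)$ and $\epsilon=\eta=0$. Therefore $z=(g-\bar g(\omega),\,q-\bar q(\omega))$ solves
\begin{equation}\label{zeq}
\epsilon\,\partial_\sigma z=\mathbb M(\omega)z+\epsilon R(\omega,z,\kappa)+\eta\widetilde R(\omega,z),\qquad
\mathbb M=\begin{pmatrix}\frac12-\omega&-1\\-sF_*/D&F_*'/D\end{pmatrix},
\end{equation}
with smooth $R$ and $\widetilde R$. Moreover,
\[
D\det\mathbb M=(s+2)\lambda_*(a-\omega)(\omega+b).
\]
We call $\omega=a$ the sonic point. The next lemma shows that the two perturbations in \eqref{zeq} act in opposite directions at this point.

\begin{lemma}\label{signs}
Both components of $R(a,0,0)$ are positive, while $\widetilde R_1(a,0)=0$ and $\widetilde R_2(a,0)<0$.
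\end{lemma}

\begin{proof}
Let $z=0$ and $\kappa=0$. Then $\widetilde R_1=0$ and $D\widetilde R_2=2\omega\bar q+(2-s\bar g)\omega^2=-4\omega^2(1-\gamma)$. Using $\omega\gamma'=\gamma(1-\gamma)$ and $\frac2s=\frac{1-\alpha}{1+\alpha}$, we compute
\begin{align*}
-R_1&=\bar q\,\bar g'+\bar g+\bar g^2=\frac{2\alpha}s\Big[\gamma(1-\gamma)E-(1+\alpha\gamma)\frac{2-(1-\alpha)\gamma}{1+\alpha}\Big],\\
-R_2&=\bar q\,\bar q'+3\bar q-s\bar g(\bar q+3\omega)=\omega\big[(3-E)(2+2\alpha\gamma-E)-(2-\alpha)\gamma(1-\gamma)E\big].
\end{align*}
For $\gamma\in(0,1)$, the first term in the first bracket is less than $1$, and the term subtracted from it is greater than $1$. Hence $R_1>0$.

At $\omega=a$ we have $(1-\gamma)/\gamma=b/a=\alpha(2+\alpha)/2$. So $\gamma>\frac25$ and
\[
-R_2=a\alpha\gamma\Big[(1+\alpha)(E-3)-\tfrac12(4-\alpha^2)\gamma E\Big].
\]
Since $E-3<1-\gamma<\frac35$, the first term in the bracket is less than $\frac65$. The term subtracted from it is greater than $\frac32\cdot\frac25\cdot2=\frac65$. Hence $R_2>0$.
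\end{proof}

\begin{lemma}\label{coord}
There is a smooth invertible matrix $\mathbb T(\omega)$ on $I$ such that $\zeta=(\zeta_+,\zeta_-)=\mathbb Tz$ solves
\begin{equation}\label{zeta}
\epsilon\,\partial_\sigma\zeta=\Lambda(\omega)\zeta+\epsilon f(\omega,\zeta,\kappa)+\eta\tilde f(\omega,\zeta),
\end{equation}
where $f$ and $\tilde f$ are smooth and the following properties hold.
\begin{itemize}
\item[i)] For $\omega\ge a/2$, $\Lambda=\operatorname{diag}(\Lambda_+,\Lambda_-)$ with $\Lambda_+\asymp1$ and $\Lambda_-\asymp a-\omega$. Moreover, $z_1$ is a convex combination of $\zeta_+$ and $\zeta_-$ with positive weights depending continuously on $\omega$.
\item[ii)] For $\omega\le a$, $\zeta\cdot\Lambda\zeta\ge C^{-1}(a-\omega)|\zeta|^2$.
\item[iii)] $f_-(a,0,0)>0>\tilde f_-(a,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\omega>0$ the off-diagonal entries of $\mathbb M$ are negative. So its eigenvalues $\Lambda_\pm$ are real, and $\Lambda_-<F_*'/D<\Lambda_+$. Let $\mathbb T_0$ have as rows the left eigenvectors $(1,(F_*'/D-\Lambda_\pm)^{-1})$. Their second entries are negative for $\Lambda_+$ and positive for $\Lambda_-$. Taking $\mathbb T=\mathbb T_0$ on $[a/2,1]$ gives i). It also gives iii), by Lemma \ref{signs}, because the new term $\epsilon q\,\mathbb T'z$ vanishes for $z=0$.

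On $(0,a)$, the matrix $\mathbb S=\mathbb T_0^T\mathbb T_0$ satisfies $\mathbb S\mathbb M+\mathbb M^T\mathbb S>0$. On $[-\omega_0,a)$, $\mathbb M$ has positive trace and determinant, so Lyapunov's equation provides another smooth positive definite solution of this inequality. We join the two by a convex combination on $[a/4,a/2]$, and call the result $\mathbb S$. Then $\mathbb T=\mathbb O\,\mathbb S^{1/2}$ satisfies ii), where $\mathbb O$ is a smooth orthogonal extension to $I$ of the orthogonal factor of $\mathbb T_0|_{[a/2,1]}$.
\end{proof}

\subsection{Proof of Theorem \ref{prof} a)}

\step{Step 1. Choice of the parameters.}
Recall that $q=-\omega E+O(|\zeta|)$. We fix $r<\min\{a/2,1/12\}$ and $\kappa_0$ so small that, for $|\zeta|\le r$ and $|\kappa|\le\kappa_0$,
\begin{gather}
f_-\ge C^{-1}\ \text{ and }\ \tilde f_-\le-C^{-1}\qquad\text{if }|\omega-a|\le r,\label{fsign}\\
q\le-C^{-1}\ \text{ if }\omega\in[a/2,1],\qquad q>0\ \text{ if }\omega=-\omega_0.\label{qsign}
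\end{gather}
A solution with $|\zeta|\le r$ for all large $y$ satisfies $\limsup|\omega|\le Cr$. Since $\bar g(0)=-2/s$, we may also require that such a solution has $g<0$ for large $y$.

We shoot with the parameters $(\kappa,\theta)\in[-\kappa_0,\kappa_0]\times[-1,1]$, where
\[
\log(1/\delta)=K^{-\theta}/\eta .
\]
The large constant $K$ is fixed in Step 2. After that $\eta$ is taken small, and constants may depend on $K$.

Let $\Sigma$ be the set of parameters for which $y_1\le y_e$ and $|z_1(y_1)|\le r_1$, with $r_1\in(0,1]$. On $\Sigma$, Lemma \ref{inner} iii) applies. Thus $\zeta$ is bounded and $\Lambda_-\le-C^{-1}$ on a $\sigma$-interval of length $\sigma_1/2$ ending at $y_1$, and $\epsilon\asymp\eta$ there. Equation \eqref{zeta} gives $\zeta_-(y_1)=O(\eta)$. By Lemma \ref{coord} i), we can fix $r_1$ so that $|\zeta(y_1)|\le r/2$ on $\Sigma$ for small $\eta$.

For parameters in $\Sigma$ we continue the solution beyond $y_1$ while $|\zeta|<r$. By \eqref{qsign}, $\omega$ stays in the interior of $I$, and $U$ stays positive because $g$ is bounded.

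Suppose that some solution continues in this way forever. Then $g$ and $h$ are bounded, and $U$ is bounded because eventually $g<0$. By \eqref{I1}, $y^2F(\omega)$ is bounded, and hence so is $yw$. This solution is a profile.

We therefore assume, for a contradiction, that for all parameters in $\Sigma$ the solution reaches the circle $|\zeta|=r$. Let $\zeta^*$ be the first point of the circle that it reaches.

\step{Step 2. Passage through the sonic point.}
By \eqref{qsign}, $\omega$ is decreasing while $\omega\ge a/2$, this stage has bounded length in $\sigma$, and $\omega$ never returns above $a/2$. By Lemma \ref{inner} ii), $\epsilon\asymp K^\theta\eta$ during this stage, with constants independent of $K$. In the variable $t=(a-\omega)/\sqrt\eta$, equation \eqref{zeta} gives
\[
\frac{d\zeta_-}{dt}=k(t)\,t\,\zeta_-+\sqrt\eta\,\psi(t),\qquad \psi=\frac1{|q|}\Big(f_-+\frac\eta\epsilon\tilde f_-\Big).
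\]
Using \eqref{fsign}, we fix $K$ so large that
\[
\theta\,\psi\ge C^{-1}\qquad\text{for }\theta=\pm1\text{ and }|t|\le r/\sqrt\eta .
\]
Now $k\asymp1$ and $|\psi|\le C$. The initial point $t_1$ satisfies $t_1\le-r/\sqrt\eta$, since $\omega(y_1)\ge\frac13$. With $J(t)=\int_0^tk(t')t'\,dt'\asymp t^2$, we have up to the exit
\[
\zeta_-(t)=e^{J(t)}\Big[e^{-J(t_1)}\zeta_-(t_1)+\sqrt\eta\int_{t_1}^te^{-J}\psi\,dt'\Big].
\]
The initial term and the range $t'<-r/\sqrt\eta$ contribute exponentially small amounts to the bracket. We deduce that
\begin{align}
|\zeta_-|&\le C\sqrt\eta&&\text{for }t\le1,\label{small}\\
\theta\,\zeta_-&\ge C^{-1}\sqrt\eta\,e^{t^2/C}&&\text{for }\theta=\pm1\text{ and }0\le t\le r/\sqrt\eta.\label{push}
\end{align}

\step{Step 3. Properties of the exit point.}
At the exit, $\frac12\epsilon\,\partial_\sigma|\zeta|^2\ge\zeta\cdot\Lambda\zeta-C\eta$. If $\omega\ge a-\sqrt\eta$, this is positive by \eqref{small} and Lemma \ref{coord} i). If $\omega\le a-\sqrt\eta$, it is at least $C^{-1}\sqrt\eta\,r^2-C\eta>0$. So the exit is transversal. Since $y_1$ is continuous on $\Sigma$ by Lemma \ref{inner} ii), the point $\zeta^*$ is continuous on $\Sigma$.

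Let $\theta=\pm1$. By \eqref{push}, the exit occurs before $t=r/\sqrt\eta$. Using \eqref{small} if it occurs at $t\le0$, and \eqref{push} otherwise, we find
\begin{equation}\label{side}
\theta\,\zeta_-^*+|\zeta_+^*|>0\qquad\text{for }\theta=\pm1 .
\end{equation}

Next let $|z_1(y_1)|\ge r_1/2$. Then $\zeta_+(y_1)$ has the sign of $z_1(y_1)$, and its modulus is at least $r_1/4$. By \eqref{zeta}, $|\zeta_+|$ increases at a rate at least $1/(C\eta)$ until the exit. Hence
\begin{equation}\label{strong}
\zeta_+^*\,z_1(y_1)>0\qquad\text{if }r_1/2\le|z_1(y_1)|\le r_1 .
\end{equation}

\step{Step 4. Conclusion.}
On the whole rectangle of parameters we define
\[
\Theta=\begin{cases}
\max\{-1,\min\{1,z_1(y_1)/r_1\}\}&\text{if }y_1\le y_e,\\
-1&\text{if }y_e<y_1\text{ and }\omega(y_e)=1,\\
1&\text{if }y_e<y_1\text{ and }\omega(y_e)=-\omega_0 .
\end{cases}
\]
This function is continuous. Where $y_1<y_e$, this follows from $\dot p(y_0)>0$. Where $y_e<y_1$, $\Theta$ is locally constant, by Lemma \ref{inner} i) and the lower semicontinuity of $y_0$. Where $y_e=y_1$, the bound $A\le\frac14$ gives $g\le-y_1^2/2$ if $\omega=1$, and $g\ge y_1^2/4$ if $\omega=-\omega_0$. So $\Theta$ is again locally constant.

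Let $m=\max\{0,2|\Theta|-1\}$, which equals $1$ outside the open set $\{|\Theta|<1\}\subset\Sigma$. The map
\[
\Xi=(1-m)\big(\zeta_+^*,\ \zeta_-^*+\theta|\zeta_+^*|\big)+m\,(\Theta,\theta)
\]
is well defined and continuous on the rectangle. By Lemma \ref{inner} iv), $\Xi_1=\mp1$ for $\kappa=\pm\kappa_0$. By \eqref{side}, $\theta\,\Xi_2>0$ for $\theta=\pm1$. Lemma \ref{miranda} provides a zero of $\Xi$.

If $m>0$ at this zero, then $\Xi_1$ has the sign of $\Theta\neq0$ by \eqref{strong}, which is impossible. If $m=0$, then $\zeta^*=0$, which contradicts $|\zeta^*|=r$. Hence a profile exists for every sufficiently small $\eta>0$. \qed

\section{Nonexistence of profiles for $s\in[1,2]$}\label{s6}

We prove Theorem \ref{prof} b). Suppose that a profile exists, and set
\[
k=\tfrac2s-1\ge0,\qquad \psi=yw,\qquad j=\psi+g,\qquad X=g+\tfrac2s,\qquad Z=\dot\psi=h-\omega .
\]
From \eqref{I1}--\eqref{I3} we obtain $j=y^2(\frac12-A)$, $\dot j=AX+k\epsilon j$, and
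\begin{equation}\label{coop}
\left\{\begin{aligned}
\dot X&=(A+k\epsilon)X-Z+k\epsilon\big(\psi-\tfrac2s\big),\\
D\dot Z&=\big(F'(\omega)-3D\epsilon\big)Z-spX+\epsilon(\psi+2\kappa).
\end{aligned}\right.
\end{equation}

The function $j$ is positive near the origin, because $A(0)<\frac12$. By Lemma \ref{asym}, it tends to $-2\kappa-\frac2s<0$ at infinity. So it has a positive global maximum at some $y_a>0$. There $AX=-k\epsilon j\le0$, and hence $X(y_a)\le0$ and $\psi(y_a)>\frac2s$.

Since $\psi\to-2\kappa<0$, the maximum of $\psi$ over $[y_a,\infty)$ is attained at some $y_b$. At this point $j(y_b)\le j(y_a)$ and $\psi(y_b)\ge\psi(y_a)$, so that $g(y_b)\le g(y_a)$. Thus
\[
X(y_b)\le0,\qquad Z(y_b)\le0,\qquad \psi(y_b)>\tfrac2s .
\]
As $\psi(0)=0$, there is a last point $y_c\in(0,y_b)$ with $\psi(y_c)=\frac2s$. On $[y_c,y_b]$ we read \eqref{coop} as a linear system for $(-X,-Z)$ in the direction of decreasing $y$. Its off-diagonal coefficients, its sources and its data at $y_b$ are all nonnegative. Hence $X\le0$ and $Z\le0$ on this interval. But $Z=\dot\psi\le0$ gives $\psi(y_c)\ge\psi(y_b)>\frac2s$, a contradiction. \qed

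\section{Passage to the bounded domain and proof of the main theorem}\label{s7}

Let $\chi_0=D/(\lambda_*+\eta_0)$, let $\chi\in(\chi_0,\chi_*)$, and fix a profile. We take $x_0=0$ and work on the time interval $[-T,0)$, with $\tau=-t$ and $d=(|x|^2+\tau)^{1/2}$. For $\beta\in(0,\frac12)$ we use the following norms, in $\R^3$ or in $\Omega$:
\[
\|f\|_{\mathcal Y}=\sup_{t}\ \tau^{1-\beta}\|f(t)\|_{L^\infty},\qquad
\|\phi\|_{\mathcal X}=\sup_t\ \tau^{\frac12-\beta}\big\|\,|\nabla\phi(t)|+|\phi(t)|/d\,\big\|_{L^\infty}.
\]

\subsection{The linearized problem}
Let $\mathcal B=\mathcal N'(\Psi_*)$. By \eqref{star},
\begin{equation}\label{B}
|\mathcal B\phi|\le C\big(|\nabla\phi|/d+|\phi|/d^2\big).
\end{equation}
The next lemma needs no stability of the profile, because the initial value is not prescribed.

\begin{lemma}\label{lin}
There are $\beta\in(0,\frac12)$ and $C$ such that, for every $T>0$, there is a linear operator $\mathcal R$ satisfying
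\[
(\partial_t-\mathcal A-\mathcal B)\mathcal Rf=f\ \text{ in }(-T,0)\times\R^3,\qquad \|\mathcal Rf\|_{\mathcal X}\le C\|f\|_{\mathcal Y}.
\]
The function $\mathcal Rf$ and its gradient are continuous in $[-T,0)\times\R^3$.
\end{lemma}

\begin{proof}
By parabolic scaling we may take $T=1$. Let $\mathcal Z$ be the Banach space of $C^1$ functions with finite norm $|\phi(0)|+\|\nabla\phi\|_{L^\infty}$. For $t\in[-1,-\frac14]$, estimate \eqref{B} gives
\begin{equation}\label{decay}
|\mathcal B\phi|\le C(1+|x|)^{-1}\|\phi\|_{\mathcal Z}.
\end{equation}
By Lemma \ref{semi} and Duhamel's formula, the Cauchy problem on this interval has a unique solution, with $\|\phi(t)\|_{\mathcal Z}\le C(\|\phi(-1)\|_{\mathcal Z}+\|f\|_{L^\infty})$. For $f=0$, let $S$ be the map $\phi(-1)\mapsto\phi(-\frac14,\cdot/2)$. Let $S_0$ be the same map with $\mathcal B$ removed.

We have $S_0^k\phi=(e^{(1-4^{-k})\mathcal A}\phi)(2^{-k}\cdot)$, so $\|\nabla S_0^k\phi\|_{L^\infty}\le C2^{-k}\|\phi\|_{\mathcal Z}$. Thus $S_0^k$ lies within $C2^{-k}$ of an operator of finite rank.

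By \eqref{decay} and Lemma \ref{semi}, $S-S_0$ maps the unit ball to a bounded set of functions whose gradients are uniformly H\"older continuous and bounded by $C(1+|x|)^{-1}$. Hence $S-S_0$ is compact.

The essential spectral radius of $S$ is therefore at most $\frac12$, and the points of its spectrum with modulus greater than $\frac12$ are isolated \cite{Nus}. We choose $\beta\in(0,\frac12)$ such that $\widehat S=4^\beta S$ has no spectrum on the unit circle. Let $\Pi_-$ and $\Pi_+$ be its spectral projections for the inside and the outside of that circle.

In terms of $\phi_k=4^{k\beta}\phi(-4^{-k},2^{-k}\cdot)$, the equation in $(-1,0)$ becomes $\phi_{k+1}=\widehat S\phi_k+f_k$ for $k\ge0$. Here $f_k$ is linear in $f$ and $\|f_k\|_{\mathcal Z}\le C\|f\|_{\mathcal Y}$. The sequence
\[
\phi_k=\sum_{0\le i<k}\widehat S^{\,k-1-i}\,\Pi_-f_i-\sum_{i\ge k}\widehat S^{\,k-1-i}\,\Pi_+f_i
\]
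solves this recursion and is bounded by $C\|f\|_{\mathcal Y}$. Scaling back, we get $|\phi(t,0)|+\tau^{1/2}\|\nabla\phi(t)\|_{L^\infty}\le C\tau^\beta\|f\|_{\mathcal Y}$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\step{Step 1. An approximate solution.}
By density we may assume that $\bar u\in\mathcal V$, and that $\bar n,\bar c$ are smooth, positive in $\overline\Omega$ and satisfy the Neumann condition. Let $\bar\Psi$ be the corresponding pair $(\ell,v)$.

Let $\rho>0$ be small, with $\overline B_{2\rho}\subset\Omega$, and let $T\le\rho^2$. Below, $C$ is independent of $\rho$ and $T$, while $C_\rho$ is independent of $T$. Fix a smooth cutoff $0\le\varphi\le1$, supported in $B_2$ and equal to $1$ on $B_1$, and put $\varphi_i(x)=\varphi(2^ix/\rho)$. We define
\[
\Psi_a=(\ell_a,v_a)=\varphi_0\big(\Psi_*+(0,2\kappa\log\rho)\big)+(1-\varphi_0)\bar\Psi .
\]
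By \eqref{star}, for $T$ small depending on $\rho$,
\begin{equation}\label{app}
e^{s\ell_a}\le Cd^{-2},\qquad v_a\ge-C,\qquad |\nabla v_a|\le C/d,\qquad |\nabla\Psi_a|\le C\tau^{-1/2}.
\end{equation}
The error $\mathcal E=\mathcal N(\Psi_a)-(\partial_t-\mathcal A)\Psi_a$ vanishes in $B_\rho$. Outside $B_\rho$, the functions $\Psi_*$, $\nabla\Psi_*$ and $(\partial_t-\mathcal A)\Psi_*=\mathcal N(\Psi_*)$ are bounded. Hence $\|\mathcal E\|_{\mathcal Y}\le C_\rho T^{1-\beta}$.

\step{Step 2. An approximate inverse.}
Let $\mathcal L=\partial_t-\mathcal A-\mathcal N'(\Psi_a)$. The operator $\mathcal N'(\Psi_a)$ equals $\mathcal B$ in $B_\rho$, and it satisfies \eqref{B} in $\Omega$ with a constant $C_\rho$. Using the Neumann semigroup, set $\mathcal Df(t)=\int_{-T}^te^{(t-t')\mathcal A}f(t')\,dt'$. Since $\beta<\frac12$, Lemma \ref{semi} gives
\[
\|\mathcal Df(t)\|_{W^{1,\infty}}\le C\|f\|_{\mathcal Y}\int_\tau^T(\tau'-\tau)^{-1/2}(\tau')^{\beta-1}d\tau'\le C\tau^{\beta-\frac12}\|f\|_{\mathcal Y}.
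\]
We extend $f$ by zero outside $\Omega$ and define
\[
\mathcal Pf=\varphi_1\mathcal Rf+(1-\varphi_2)\,\mathcal D\big((1-\varphi_1)f\big).
\]
This function satisfies the Neumann condition. Since $(1-\varphi_2)(1-\varphi_1)=1-\varphi_1$, the difference $\mathcal L\mathcal Pf-f$ is supported away from the origin and involves only the values and gradients of $\mathcal Rf$ and $\mathcal D((1-\varphi_1)f)$. Therefore
\begin{equation}\label{P1}
\|\mathcal Pf\|_{\mathcal X}\le C_\rho\|f\|_{\mathcal Y},\qquad \|\mathcal L\mathcal Pf-f\|_{\mathcal Y}\le C_\rho T^{1/2}\|f\|_{\mathcal Y}.
\end{equation}
It follows that $|(\partial_t-\mathcal A)\mathcal Pf|\le C_\rho\tau^{\beta-1}\|f\|_{\mathcal Y}$, which is integrable in time. Duhamel's formula from $t=-T$ then gives
\begin{equation}\label{P2}
\|\mathcal Pf\|_{L^\infty}\le C_\rho T^{\beta-\frac12}\|f\|_{\mathcal Y}.
\end{equation}

\step{Step 3. The fixed point.}
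We work in the ball $\|f\|_{\mathcal Y}\le MT^{1/2-\beta}$. For such $f$, let $\Psi=(\ell,v)=\Psi_a+\mathcal Pf$ and $n=\chi^{-1/s}e^\ell$. By \eqref{P2}, $\mathcal Pf$ is bounded independently of $T$. By \eqref{app}, so is $|x|^{2/s}n$.

Since $s>2$, we can fix $m\in(3,3s/2)$. Then $n\nabla\Phi$ is bounded in $L^\infty(-T,0;L^m)$. For small $T$, let $u=u[n\nabla\Phi]$ be given by Lemma \ref{ns}, with $u(-T)=\bar u$. That lemma and \eqref{app} yield
\[
\|u\cdot\nabla\Psi_a\|_{\mathcal Y}\le C_0T^{1/2-\beta},
\]
where $C_0$ is independent of $M$ and $\rho$. We fix $M=C_0+1$.

Put $\mathcal Q(\phi)=\mathcal N(\Psi_a+\phi)-\mathcal N(\Psi_a)-\mathcal N'(\Psi_a)\phi$. Equation \eqref{log} is equivalent to
\[
f=\mathcal F(f):=(f-\mathcal L\mathcal Pf)+\mathcal E+\mathcal Q(\mathcal Pf)-u\cdot\nabla(\Psi_a+\mathcal Pf).
\]
For $\phi$ and $\tilde\phi$ bounded by $C_\rho$, the first estimate in \eqref{app} gives
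\[
\|\mathcal Q(\phi)-\mathcal Q(\tilde\phi)\|_{\mathcal Y}\le C_\rho T^\beta\big(\|\phi\|_{\mathcal X}+\|\tilde\phi\|_{\mathcal X}\big)\|\phi-\tilde\phi\|_{\mathcal X}.
\]
Also $\|u\cdot\nabla\phi\|_{\mathcal Y}\le CT^{1/2}\|\phi\|_{\mathcal X}$. By Lemma \ref{ns} and \eqref{P2}, the velocities associated with $f$ and $\tilde f$ differ by at most $C_\rho T^\beta\|f-\tilde f\|_{\mathcal Y}$ in $L^\infty$. Together with \eqref{P1}, these bounds give
\[
\|\mathcal F(f)\|_{\mathcal Y}\le\big(C_0+C_\rho T^{1/2}\big)T^{1/2-\beta},\qquad
\|\mathcal F(f)-\mathcal F(\tilde f)\|_{\mathcal Y}\le C_\rho T^{1/2}\|f-\tilde f\|_{\mathcal Y}.
\]
For small $T$, the map $\mathcal F$ is a contraction of the ball, and it has a fixed point.

\step{Step 4. Conclusion.}
Set $c=e^{-v/\chi}$. On compact subintervals of $[-T,0)$, the right-hand side of \eqref{log}, the force $n\nabla\Phi$ and the velocity $u$ are bounded. Maximal $L^p$ regularity, applied to $v$, then to $\ell$, and to $u$, shows that $(n,c,u)$ is a strong solution. Since $\Psi-\Psi_*$ is bounded in $[-T,0)\times\Omega$, estimate \eqref{star} gives \eqref{rates} after a translation in time.

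It remains to compare the initial data. The function $\mathcal Pf(-T)=\varphi_1\mathcal Rf(-T)$ is supported in $B_\rho$. By Lemma \ref{lin}, its $W^{1,\infty}$ norm is at most $CM$, independently of $\rho$. So $(n^0,c^0)=(\bar n,\bar c)$ outside $B_{2\rho}$, while inside this ball \eqref{app} gives
\[
(n^0)^s\le C|x|^{-2},\qquad c^0\le C,\qquad |\nabla c^0|\le C|x|^{-1}.
\]
Thus $\|n^0-\bar n\|_{L^s}^s+\|c^0-\bar c\|_{H^1}^2\le C\rho$, and $u^0=\bar u$. Taking first $\rho$ and then $T$ small completes the proof. \qed

\begin{remark}
Theorem \ref{main} remains true if a logistic source $k_1n-k_2n^2$ is added to the first equation of \eqref{sys}, however large $k_2$ is. Indeed, this adds $k_1-k_2n$ to the equation for $\ell$. In Step 3, the new term has norm at most $C_\rho T^{1-\beta-1/s}$ and Lipschitz constant at most $C_\rho T^{1/2-1/s}$. Both are negligible because $s>2$. This contrasts with the global existence result of \cite{LL} for $s=1$.
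\end{remark}

\begin{thebibliography}{99}

\bibitem{BGP} D. Barbosa, F. Guill\'en-Gonz\'alez and G. Planas, A convergent time scheme for a chemotaxis-fluids model with potential consumption, arXiv:2503.19184.

\bibitem{CG} A. L. Corr\^ea Vianna Filho and F. Guill\'en-Gonz\'alez, Uniform in time solutions for a chemotaxis with potential consumption model, \emph{Nonlinear Anal. Real World Appl.} 70 (2023).

\bibitem{Giga} Y. Giga, Domains of fractional powers of the Stokes operator in $L_r$ spaces, \emph{Arch. Rational Mech. Anal.} 89 (1985).

\bibitem{JK} I.-J. Jeong and K. Kang, Well-posedness and singularity formation for inviscid Keller--Segel--fluid system of consumption type, \emph{Comm. Math. Phys.} 390 (2022).

\bibitem{Jin} C. Jin, Classification of self-similar singular solutions with large mass for Keller--Segel model with signal consumption, arXiv:2603.19663.

\bibitem{KS} E. F. Keller and L. A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, \emph{J. Theoret. Biol.} 30 (1971).

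\bibitem{KrS} M. Krupa and P. Szmolyan, Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions, \emph{SIAM J. Math. Anal.} 33 (2001).

\bibitem{LL} E. Lankeit and J. Lankeit, Classical solutions to a logistic chemotaxis model with singular sensitivity and signal absorption, arXiv:1803.04006.

\bibitem{LW} J. Lankeit and M. Winkler, Depleting the signal: analysis of chemotaxis-consumption models -- a survey, arXiv:2304.02449.

\bibitem{LZ} Z. Li and T. Zhou, Finite-time blowup for Keller--Segel--Navier--Stokes system in three dimensions, \emph{Comm. Math. Phys.} 406 (2025).

\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On the implosion of a compressible fluid I: smooth self-similar inviscid profiles, \emph{Ann. of Math.} 196 (2022).

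\bibitem{Na} J. Na, Finite-time blow-up to hyperbolic Keller--Segel system of consumption type with logarithmic sensitivity, arXiv:2212.03758.

\bibitem{Nus} R. D. Nussbaum, The radius of the essential spectrum, \emph{Duke Math. J.} 37 (1970).

\bibitem{RZ} M. Rascle and C. Ziti, Finite time blow-up in some models of chemotaxis, \emph{J. Math. Biol.} 33 (1995).

\bibitem{SWY1} F. Shi, W. Wang and G. Yang, Global regularity for the chemotaxis--Stokes system with signal consumption in $\R^3$, arXiv:2609.35204.

\bibitem{SWY2} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.

\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, Bacterial swimming and oxygen transport near contact lines, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005).

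\bibitem{WW} Y. Wang and M. Winkler, Finite-time blow-up in a repulsive chemotaxis-consumption system, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 153 (2023).

\bibitem{W13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, \emph{J. Math. Pures Appl.} 100 (2013).

\bibitem{W16} M. Winkler, The two-dimensional Keller--Segel system with singular sensitivity and signal absorption: global large-data solutions and their relaxation properties, \emph{Math. Models Methods Appl. Sci.} 26 (2016).

\bibitem{W18} M. Winkler, Renormalized radial large-data solutions to the higher-dimensional Keller--Segel system with singular sensitivity and signal absorption, \emph{J. Differential Equations} 264 (2018).

\bibitem{W26} M. Winkler, A dimension-independent critical exponent in a nutrient taxis system, arXiv:2601.05338.

\end{thebibliography}
\end{document}
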